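\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Vertical dissipation and no-slip walls]
{Global regularity for the 2D Boussinesq equations with vertical dissipation between no-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the 2D Boussinesq equations with only vertical viscosity and vertical thermal diffusion have a unique global strong solution in a periodic channel with no-slip walls, for $H^2$ data of any size. This includes Rayleigh--B\'enard convection between rigid plates at all Rayleigh and Prandtl numbers. The bounds are uniform as horizontal viscosity and diffusivity tend to zero, and they give a linear rate in that limit. In the whole plane, Cao and Wu used an $H^1$-bound for the pressure to show that the $L^r$-norm of the vertical velocity $v$ is $O(\sqrt{r\log r})$. At a no-slip wall the underlying pressure estimate fails, even for the linear problem. We isolate the rough part of the pressure, absorb it in a barrier that uses the transport of $v$ by itself, and obtain the $\sqrt{r\log r}$ bound for the excess of $v$ over the barrier.
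\end{abstract}
\maketitle

\section{Introduction}

The Boussinesq equations describe a fluid driven by buoyancy, and their standard setting is a layer between two rigid horizontal plates. In geophysical models the horizontal and vertical dissipation coefficients are independent parameters (see \cite{Pe}), and the vertical ones govern the exchange of momentum and heat with the plates. This paper shows that, in two dimensions, the vertical coefficients alone prevent the formation of singularities in such a layer.

\vskip .1in
Let $\Omega=\T\times(0,1)$, where $\T=\mathbb R/L\mathbb Z$ and $L>0$. We consider
\begin{equation}\label{bou}
\left\{
\begin{array}{l}
U_t+U\cdot\nabla U+\nabla p=\nu_1U_{xx}+\nu U_{yy}+\theta e_2,\\
\theta_t+U\cdot\nabla\theta=\kappa_1\theta_{xx}+\kappa\theta_{yy},\\
u_x+v_y=0,\qquad (U,\theta)|_{t=0}=(U_0,\theta_0),
\end{array}\right.
\end{equation}
where $e_2=(0,1)$, and the velocity $U=(u,v)$, the pressure $p$ and the temperature $\theta$ are functions of $(x,y)\in\Omega$ and $t\ge0$. The constants $\nu$ and $\kappa$ are positive. The case of main interest is that of \emph{vertical dissipation}, $\nu_1=\kappa_1=0$. On each of the walls $y=0$ and $y=1$ we impose
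\begin{equation}\label{bc}
U=0,\qquad\mbox{and either}\quad\theta=\theta_b\quad\mbox{or}\quad\theta_y=0.
\end{equation}
Here $\theta_b\in C^\infty(\overline\Omega)$ is given, and we may assume that it vanishes near any insulated wall. Prescribing $\theta_b=1-y$ on both walls gives the Rayleigh--B\'enard problem.

\vskip .1in
Much is known about partial dissipation in the whole plane. Chae \cite{Ch} and Hou and Li \cite{HL} proved global regularity with full viscosity and no thermal diffusion, and \cite{Ch} also covers the opposite case. Horizontal dissipation was treated by Danchin and Paicu \cite{DP} and by Larios, Lunasin and Titi \cite{LLT}. Vertical dissipation is harder, since buoyancy enters the vorticity equation as $\theta_x$. After partial results in \cite{ACW10,ACW11}, this case was solved in $\mathbb R^2$ by Cao and Wu \cite{CW}. Their idea is that the solution is controlled by $\int\|v\|_{L^\infty}^2dt$, and that a logarithmic interpolation reduces the control of this integral to the bound
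\begin{equation}\label{cw}
\|v(t)\|_{L^r}\le C\sqrt{r\log r}\qquad\mbox{for all large }r.
\end{equation}
Li and Titi \cite{LT} later weakened the assumptions on the data. Bounds of the type \eqref{cw} have also been used for the primitive equations with horizontal viscosity \cite{CLT} and for the MHD equations with horizontal dissipation \cite{CRW,LY}. Stability for small data under vertical dissipation is studied in \cite{Stab}.

\vskip .1in
Less is known when there are walls. Lai, Pan and Zhao \cite{LPZ} solved the no-slip problem with full viscosity and no thermal diffusion, and a partially viscous system with Navier type conditions is treated in \cite{HWWXY}. Hussein, Saal and Wrona \cite{HSW} allow no-slip side walls in the primitive equations with horizontal viscosity, where the pressure solves a fully viscous Stokes problem in the horizontal variables. For vertical dissipation, stress-free walls kept at zero temperature can be removed by reflection. No-slip walls cannot, and to our knowledge the large data problem for them has remained open. We prove the following.

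\begin{thm}\label{major}
Let $\nu,\kappa>0$, $0\le\nu_1\le\nu$ and $0\le\kappa_1\le\kappa$. Suppose that $(U_0,\theta_0)\in H^2(\Omega)$ satisfies $\nabla\cdot U_0=0$ and \eqref{bc}. For every $T>0$, the problem \eqref{bou}--\eqref{bc} has exactly one solution with
$$
(U,\theta)\in L^\infty(0,T;H^2(\Omega)),\qquad (U_t,\theta_t,\nabla p)\in L^\infty(0,T;L^2(\Omega)).
$$
These norms are bounded by a constant $C$ that depends only on $\nu$, $\kappa$, $L$, $T$, $\theta_b$ and $\|(U_0,\theta_0)\|_{H^2}$. If $(U^*,\theta^*)$ is the solution for $\nu_1=\kappa_1=0$, then
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|(U-U^*,\theta-\theta^*)(t)\|_{L^2}\le C(\nu_1+\kappa_1).
\end{equation}
\end{thm}

The difficulty created by the walls lies in the pressure. The proof of \eqref{cw} in \cite{CW} rests on a bound for $\nabla p$ in $L^2_tL^2_{x,y}$ that involves no derivative of $\theta$. With no-slip walls there is no such bound even for the stationary linear problem $-U_{yy}+\nabla p=\theta e_2$. Indeed, for $\theta=\cos kx$ its solution is $u=-k^{-1}V'(y)\sin kx$, $v=V(y)\cos kx$, with
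$$
V=\frac{y(1-y)}2+\frac{\cosh k(y-\frac12)-\cosh\frac k2}{2k\sinh\frac k2},\qquad
p=\frac{\sinh k(y-\frac12)}{2\sinh\frac k2}\cos kx,
$$
and $\|\nabla p\|_{L^2}$ grows like $\sqrt k$.

\vskip .1in
We proceed in three steps. First, we represent the harmonic part of the pressure by a Duhamel formula over a time window whose length depends on the horizontal frequency. The unknown in this formula is the combination of $u$ and $v$ that Ukai \cite{Uk} introduced for the Stokes system in a half-space. The formula lets us carry the $L^4$-estimate of \cite{CW} over to the channel.

Second, let $M$ be the maximum of $|v|$ up to a given time and let $N$ be the size of the first horizontal derivatives. We write $p=g+\pi$, where $g$ is bounded in $L^2_tH^1$ and $|\pi_y|\le f(y)$. The function $f$ is not integrable at the walls, and it grows linearly with $M$. However,
$$
\int_0^1\min\{y,1-y,M^{-1}\}f(y)\,dy\le C\big(M^{2/3}+\sqrt{\log N}\big).
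$$

Third, where $v\ge M/2$ the vertical drift in the equation for $v$ is large and has a known sign. This allows us to absorb $\pi_y$ in a barrier $\phi(y)$ with values in $[M/2,3M/4]$, unless $M\le C\sqrt{\log N}$ already. The idea of Cao and Wu then applies to $(v-\phi)_+$. It gives $M^2\le C\log N\log\log N$, which closes the estimates.

\vskip .1in
Section \ref{tools} contains the $L^r$-inequality for subsolutions and the barrier. Section \ref{pressure} analyzes the pressure, and Section \ref{proof} proves Theorem \ref{major}. Appendix \ref{LP} collects standard facts on the horizontal Littlewood--Paley blocks $\Delta_j$ and on the heat kernel, and Appendix \ref{slice} proves an auxiliary inequality. We write $\|\cdot\|_q$ for the $L^q$-norm on $\Omega$ or $\T$, and $d=d(y)=\min\{y,1-y\}$. In a mixed norm such as $L^\infty_xL^2_y$, the norm on the right is taken first. Integrals without limits are over $\Omega$.

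\section{A moment inequality and other tools}\label{tools}

The fundamental theorem of calculus gives
\begin{equation}\label{agmon}
\begin{aligned}
\|f\|^2_{L^2_xL^\infty_y}&\le C\|f\|_2(\|f\|_2+\|f_y\|_2),\\
\|f\|^2_{L^\infty_xL^2_y}&\le C\|f\|_2(\|f\|_2+\|f_x\|_2).
\end{aligned}
\end{equation}
We use these together with
$$
\|fg\|_2\le\|f\|_{L^\infty_xL^2_y}\|g\|_{L^2_xL^\infty_y},\qquad \|f\|_{L^\infty_yL^2_x}\le\|f\|_{L^2_xL^\infty_y}.
$$
If $f$ vanishes on the walls, Hardy's inequality gives $\|f\|_2\le\|f/d\|_2\le2\|f_y\|_2$. We call a field $W=(w_1,w_2)\in H^1(\Omega)$ \emph{admissible} if it is divergence free and vanishes on the walls. Since $\partial_xw_1=-\partial_yw_2$, an admissible field satisfies
\begin{equation}\label{adm}
\|w_1\|^2_{L^\infty_xL^2_y}+\|W\|^2_{L^2_xL^\infty_y}+\|w_1W\|_2\le C\|W\|_2\|W_y\|_2.
\end{equation}

The following inequality is proved in Appendix \ref{slice}.

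\begin{lemma}\label{sl}
There is $C=C(L)$ such that, for all $3\le q<\infty$ and $g\in H^1(\Omega)$,
$$
\|g\|_{L^\infty_xL^q_y}\le C\sqrt q\,\|g\|_4^{\frac2q}\|g\|_{H^1}^{1-\frac2q}.
$$
\end{lemma}

The next lemma is a version of the estimate \eqref{cw} of Cao and Wu for subsolutions. Lemma \ref{sl} takes the place of their frequency splitting, so that less is required of the forcing.

\begin{lemma}\label{moment}
Let $0<t_*\le T$ and $\nu_1\ge0$, and let $U$ be a bounded divergence-free field. Let $w\in C(\overline\Omega\times[0,t_*])$ be negative on the walls and nonpositive at $t=0$, with $w_t$, $\nabla w$ and $\nabla^2w$ square integrable away from the walls. Suppose that
\begin{equation}\label{sub}
w_t+U\cdot\nabla w-\nu_1w_{xx}-w_{yy}\le g_y\quad\mbox{a.e. on }\{w>0\},
\end{equation}
where $\int_0^{t_*}(\|g\|_4^4+\|g\|_{H^1}^2)\,dt\le\Gamma$. Then, with $C=C(L,T,\Gamma)$,
$$
\sup_{0\le t\le t_*}\|w_+(t)\|_r\le C\sqrt{r\log r}\qquad\mbox{for all }r\ge3.
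$$
\end{lemma}

\begin{proof}
Let $\lambda\ge1$ and $\Psi=(\cosh\lambda w_+)^{1/2}$. We multiply \eqref{sub} by $\lambda\sinh\lambda w_+$, which vanishes near the walls, and integrate by parts:
$$
\frac d{dt}\|\Psi\|_2^2+\lambda^2\int\Psi^2(\partial_yw_+)^2\le-\lambda^2\int\Psi^2g\,\partial_yw_+.
$$
Since $|\Psi_y|\le\frac\lambda2\Psi|\partial_yw_+|$, it follows that
$$
\frac d{dt}\|\Psi\|_2^2+2\|\Psi_y\|_2^2\le\frac{\lambda^2}2\|g\Psi\|_2^2.
$$
For $q\ge3$, H\"older's inequality and \eqref{agmon} give
\begin{align*}
\|g\Psi\|_2^2&\le\|g\|^2_{L^\infty_xL^q_y}\|\Psi\|_2^{2-\frac4q}\|\Psi\|_{L^2_xL^\infty_y}^{\frac4q}\\
&\le C\|g\|^2_{L^\infty_xL^q_y}\|\Psi\|_2^{2-\frac2q}\big(\|\Psi\|_2^2+\|\Psi_y\|_2^2\big)^{\frac1q}.
\end{align*}
By Young's inequality and Lemma \ref{sl}, with $C$ independent of $q$ and $\lambda$,
$$
\frac d{dt}\|\Psi\|_2^2\le\Big(1+C(\lambda^2q)^{\frac q{q-1}}\|g\|_4^{\frac4{q-1}}\|g\|_{H^1}^{\frac{2(q-2)}{q-1}}\Big)\|\Psi\|_2^2.
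$$
The product of the two powers of norms of $g$ is at most $\|g\|_4^4+\|g\|_{H^1}^2$. We take $q=3+\log\lambda$, so that $(\lambda^2q)^{1/(q-1)}\le C$. As $\Psi(0)=1$, Gronwall's inequality yields
$$
\int e^{\lambda w_+}\le2\|\Psi\|_2^2\le\exp\big(C\lambda^2(3+\log\lambda)\big).
$$
For $\lambda=\sqrt{r/\log r}$ the right side is at most $e^{Cr}$. The lemma now follows from $w_+^r\le(r/\lambda)^re^{\lambda w_+}$.
\end{proof}

The last tool is the barrier. It shows that a strong drift of one sign reduces the effect of a force by the factor $\min\{d,M^{-1}\}$.

\begin{lemma}\label{barrier}
Let $M\ge2$, and let $f\ge0$ be continuous on $(0,1)$ with
\begin{equation}\label{small}
\int_0^1\min\{d,M^{-1}\}f\,dy\le\frac M{12}.
\end{equation}
Then there is $\phi\in C[0,1]\cap C^2(0,1)$ such that $M/2\le\phi\le3M/4$ and
$$
-\phi''+c\,\phi'\ge f\quad\mbox{on }(0,1)\qquad\mbox{for every }c\in[M/2,M].
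$$
\end{lemma}

\begin{proof}
Put $y_*=1-M^{-1}$ and
$$
\zeta(y)=\begin{cases}\ \ \int_y^{y_*}e^{-M(s-y)/2}f(s)\,ds,&0<y\le y_*,\\[3pt]
-\int_{y_*}^ye^{M(y-s)}f(s)\,ds,&y_*\le y<1.\end{cases}
$$
On $(0,y_*]$ we have $\zeta\ge0$ and $-\zeta'+\frac M2\zeta=f$. On $[y_*,1)$ we have $\zeta\le0$ and $-\zeta'+M\zeta=f$. Hence $\zeta\in C^1(0,1)$ and $-\zeta'+c\zeta\ge f$ for all $c\in[M/2,M]$. By Fubini's theorem and \eqref{small},
$$
\int_0^1|\zeta|\,dy\le\int_0^{y_*}\min\Big\{s,\frac2M\Big\}f(s)\,ds+e\int_{y_*}^1(1-s)f(s)\,ds\le\frac M4.
$$
We take for $\phi$ the primitive of $\zeta$ whose minimum is $M/2$.
\end{proof}

\section{Global bounds for the wall pressure}\label{pressure}

Rescaling time by $\nu$, $U$ by $\nu$ and $(p,\theta)$ by $\nu^2$, we assume from now on that $\nu=1$. When $\nu_1,\kappa_1>0$, the system is fully dissipative. It then has a unique global solution with
\begin{gather*}
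(U,\theta)\in C([0,T];H^2)\cap L^2(0,T;H^3),\\
(U_t,\theta_t)\in C([0,T];L^2)\cap L^2(0,T;H^1)
\end{gather*}
for the data of Theorem \ref{major}. This is the classical two-dimensional theory, see \cite[Chapter III]{Te} and \cite{FMT}. Unequal positive coefficients change nothing in it: the viscous form is coercive, and horizontal difference quotients reduce elliptic regularity to the isotropic case. We call these solutions \emph{regular} and prove all {\it a priori} bounds for them. Constants $C$ and $c$ depend only on the quantities listed in Theorem \ref{major}. In particular they do not depend on $\nu_1$ or $\kappa_1$.

This section proves two propositions.

\begin{prop}\label{L4}
Every regular solution satisfies
$$
\sup_{0\le t\le T}\|U\|_4^4+\int_0^T\big\||U||U_y|\big\|_2^2\,dt\le C.
$$
\end{prop}

\begin{prop}\label{split}
Consider a regular solution. Let $0<t_*\le T$ and $M\ge1$, and suppose that $|v|\le M$ on $\Omega\times[0,t_*]$. Put
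\begin{equation}\label{sj}
s_j=\|\Delta_j(U\otimes U_y,\theta)\|_{L^2(\Omega\times(0,t_*))},\qquad j\ge0.
\end{equation}
Then $p=g+\pi$ on $\Omega\times(0,t_*)$, where
\begin{gather}
\int_0^{t_*}\big(\|g\|_4^4+\|g\|_{H^1}^2\big)\,dt\le C,\label{good}\\
|\pi_y(x,y,t)|\le C\sum_{j\ge0}2^je^{-c2^jd(y)}\big(2^{2j/3}M+2^js_j\big).\label{rough}
\end{gather}
\end{prop}

We start from the basic bounds. The function $\vartheta=\theta-\theta_b$ satisfies a homogeneous condition on each wall, and
\begin{equation}\label{vt}
\begin{gathered}
\vartheta_t+U\cdot\nabla\vartheta=\kappa_1\vartheta_{xx}+\kappa\vartheta_{yy}+\sigma,\\
\sigma=(\kappa_1\partial_x^2+\kappa\partial_y^2-U\cdot\nabla)\theta_b.
\end{gathered}
\end{equation}
The maximum principle for $\theta$ and the $L^2$-estimates for $U$ and $\vartheta$ give
\begin{equation}\label{energy}
\sup_{0\le t\le T}\big(\|\theta\|_\infty+\|U\|_2\big)+\int_0^T\big(\|U_y\|_2^2+\|\vartheta_y\|_2^2\big)\,dt\le C.
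\end{equation}
We write
$$
D(t)=\big\||U||U_y|\big\|_2^2,\qquad E(t)=1+\sup_{[0,t]}\|U\|_4^4+\int_0^tD\,d\tau.
$$
Apply \eqref{agmon} and Hardy's inequality to $u^2$ and $|U|^2$, noting that $(u^2)_x=-2uv_y$. This gives
\begin{equation}\label{four}
\|u\|^8_{L^\infty_xL^4_y}+\|U\|^8_{L^4_xL^\infty_y}+\|uv\|_4^4\le CED,\qquad\|d^{-1/2}U\|_4^4\le CD.
\end{equation}

\vskip .1in
Next we divide the pressure into its Euler and Stokes parts, as in \cite{LLP}. Let $\PP$ be the orthogonal projection of $L^2(\Omega)$ onto the divergence-free fields tangent to the walls. It commutes with Fourier multipliers in $x$. By incompressibility,
$$
-U\cdot\nabla U+\theta e_2=G+\big((uv)_y,-(uv)_x\big),\qquad G=-2vU_y+\theta e_2,
$$
and the last field in the first identity is in the range of $\PP$. Up to a function of time, therefore,
$$
p=P+Q,\qquad\nabla P=(I-\PP)G,\qquad\nabla Q=(I-\PP)U_{yy},
$$
where $P$ and $Q$ have mean zero. The momentum equation becomes
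\begin{equation}\label{mom}
U_t-\nu_1U_{xx}-U_{yy}+\nabla Q=\PP G+\big((uv)_y,-(uv)_x\big).
\end{equation}
If $\Delta\psi=P$ and $\psi_y=0$ on the walls, then $\|\nabla\psi\|_{H^1}\le C\|P\|_2$ and
$$
\|P\|_2^2=-\int\nabla P\cdot\nabla\psi=-\int U\otimes U:\nabla^2\psi-\int\theta\psi_y.
$$
Consequently
\begin{equation}\label{P}
\|P\|_2^2\le CE,\qquad\|P\|_{H^1}^2\le C(1+D).
\end{equation}

The function $Q$ is harmonic. Its horizontal mean vanishes, because that of $v$ does. With $\Lambda=|\partial_x|$ we can thus write
\begin{equation}\label{Q}
Q=e^{-y\Lambda}\alpha+e^{-(1-y)\Lambda}\beta
\end{equation}
for a pair $a=(\alpha,\beta)$ of functions of $(x,t)$ with mean zero in $x$. By \eqref{poisson},
\begin{equation}\label{Qj}
\|\nabla\Delta_jQ(\cdot,y)\|_{L^q_x}\le C2^je^{-c2^jd(y)}\|\Delta_ja\|_q,\qquad1\le q\le\infty.
\end{equation}

To compute $a$, let $\cH=\partial_x\Lambda^{-1}$, with $\cH=0$ on the zero mode, and put
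$$
Z=v-\cH u=v+\Lambda^{-1}v_y,\qquad S=(\PP G)_2-\cH\big[(\PP G)_1+(uv)_y\big].
$$
Note that
\begin{equation}\label{S}
\|\Delta_jS\|_2\le C\|\Delta_j(U\otimes U_y,\theta)\|_2.
\end{equation}
Let $\cK(s)f$ be the $y$-derivative at $y=0$ of $e^{s(\nu_1\partial_x^2+\partial_y^2)}f$, where the semigroup carries Dirichlet conditions (see Appendix \ref{LP}). Given a window length $h>0$, we set $h_t=\min\{h,t\}$ and
\begin{align*}
I_j(t)&=\cK(h_t)\Delta_jZ(t-h_t),\\
A_j(t)&=\int_0^{h_t}\cK(s)\Delta_jS(t-s)\,ds,\\
B_j(t)&=-\int_0^{h_t}\cK(s)\Delta_j(uv)_x(t-s)\,ds.
\end{align*}
The reflection $y\mapsto1-y$, $(u,v,\theta)\mapsto(u,-v,-\theta)$ preserves \eqref{bou} and exchanges $\alpha$ and $\beta$. It produces three corresponding quantities for the upper wall. We regard $I_j$, $A_j$, $B_j$ as pairs, with one component for each wall. All estimates are written for the lower wall, the other being identical.

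\begin{lemma}\label{rep}
There is $h_0=h_0(L)\in(0,1]$ such that, for $j\ge0$ and $0<h\le h_02^{-j}$,
$$
\Delta_ja=\cR_{j,h}(I_j+A_j+B_j).
$$
The linear operator $\cR_{j,h}$ acts on each horizontal Fourier mode separately. It is bounded on $L^m(0,t;L^q(\T))$, uniformly in $j$, $h$, $t$ and $1\le m,q\le\infty$. Moreover,
\begin{equation}\label{init}
\|I_j(t)\|_\infty\le C\qquad\mbox{for }0<t\le h.
\end{equation}
\end{lemma}

\begin{proof}
Since $-\cH Q_x=\Lambda Q$ and $(\partial_y+\Lambda)e^{-y\Lambda}=0$, equation \eqref{mom} gives
\begin{equation}\label{Z}
Z_t-\nu_1Z_{xx}-Z_{yy}=S-(uv)_x-2\Lambda e^{-(1-y)\Lambda}\beta,
\end{equation}
and $Z=0$ on both walls. Fix a horizontal frequency $k\ne0$, and denote the corresponding Fourier coefficient by a hat. On the walls, $\hat v_y=-ik\hat u=0$. Also $\hat Q_y=\hat v_{yy}$ there, because $U_{yy}-\nabla Q$ is in the range of $\PP$. Hence
$$
\hat Z_y|_{y=0}=|k|^{-1}\hat Q_y|_{y=0}=-\hat\alpha+e^{-|k|}\hat\beta.
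$$
We evaluate the left side by Duhamel's formula for \eqref{Z} on $[t-h_t,t]$, and do the same at the upper wall. Let $J$ exchange the two components of a pair, and extend all functions by zero to $t<0$. The result is
\begin{equation}\label{conv}
\widehat{\Delta_ja}-\mu_k*J\widehat{\Delta_ja}=-(\hat I_j+\hat A_j+\hat B_j),
\end{equation}
where $*$ is convolution in time and $\mu_k$ is the positive measure
$$
\mu_k=e^{-|k|}\delta_0+\mathbf 1_{(0,h)}(s)\,e^{-\nu_1k^2s}\Big(\int_0^1K(s,y)\,2|k|e^{-|k|(1-y)}dy\Big)ds.
$$
By \eqref{K}, $\|K(s,\cdot)\|_{L^1}\le Cs^{-1/2}$, and $K\le C$ for $y\ge\frac12$. Splitting the integral at $y=\frac12$, we find that the mass of $\mu_k$ satisfies
$$
|\mu_k|\le e^{-|k|}+C|k|e^{-|k|/2}h^{1/2}+Ch.
$$
Since $|k|\ge2\pi/L$, a small $h_0$ ensures that $|\mu_k|\le\frac12(1+e^{-2\pi/L})<1$. The $j$-th block contains $O(2^j)$ frequencies and $h\le2^{-j}$, so the sum of $|\mu_k|$ over the block is at most $C$. We can therefore solve \eqref{conv} by a Neumann series:
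$$
-\cR_{j,h}=\mathrm{Id}+\sum_{k}\sum_{n\ge1}(\mu_k*)^nJ^n\,\Pi_k.
$$
Here $k$ runs over the block, and the projection $\Pi_k$ onto the $k$-th mode is a contraction on $L^q(\T)$. This proves the bound for $\cR_{j,h}$.

For $t\le h$ we have $I_j(t)=\cK(t)\Delta_jZ(0)$. We use \eqref{cK} with $\gamma=1$ and $m=q=\infty$, then Bernstein's inequality and \eqref{agmon}:
$$
\|I_j(t)\|_\infty\le C\|\Delta_jZ_y(0)\|_\infty\le C2^{j/2}\|\Delta_jZ_y(0)\|_{L^\infty_yL^2_x}\le C\|U_0\|_{H^2}.
$$
The last step uses $\|\Delta_jZ_y(0)\|_2\le C2^{-j}\|U_0\|_{H^2}$.
\end{proof}

We will apply the lemma with three different windows. By \eqref{cK},
\begin{equation}\label{A}
\|A_j(t)\|_2\le C\int_0^{h_t}s^{-3/4}\|\Delta_jS(t-s)\|_2\,ds.
\end{equation}
By the Hardy--Littlewood--Sobolev inequality, convolution with $s^{-3/4}$ maps $L^{4/3}_t$ to $L^2_t$ and $L^2_t$ to $L^4_t$.

\begin{proof}[Proof of Proposition \ref{L4}]
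We first show that
\begin{equation}\label{low}
\|\Delta_ja\|_{L^2(0,T;L^\infty)}\le C2^j.
\end{equation}
Take $h=h_04^{-j}$. For $t>h$, \eqref{cK} and Hardy's inequality give
$$
\|I_j(t)\|_2\le Ch^{-1/4}\|U(t-h)/d\|_2\le C2^{j/2}\|U_y(t-h)\|_2.
$$
By \eqref{adm} and \eqref{energy}, $\|uv\|_2\le C\|U_y\|_2$. Hence
$$
\|B_j\|_{L^2_tL^2_x}\le C2^jh^{1/4}\|uv\|_{L^2_tL^2_{x,y}}\le C2^{j/2}.
$$
By \eqref{S}, Bernstein's inequality in $x$ and \eqref{adm},
$$
\|\Delta_jS\|_2\le C+C2^{j/2}\|U\|_{L^\infty_yL^2_x}\|U_y\|_2\le C2^{j/2}\big(1+\|U_y\|_2^{3/2}\big).
$$
The last bracket is bounded in $L^{4/3}_t$, so $\|A_j\|_{L^2_tL^2_x}\le C2^{j/2}$ by \eqref{A}. Lemma \ref{rep} now gives $\|\Delta_ja\|_{L^2_tL^2_x}\le C2^{j/2}$, and Bernstein's inequality gives \eqref{low}.

\vskip .1in
Now fix $0\le t_1<t_2\le T$ and write $E=E(t_2)$. We claim that
\begin{equation}\label{high}
\|\Delta_ja\|_{L^4(0,t_2;L^4)}\le C\big(2^{j/4}E^{1/2}+2^{j/2}E^{3/8}\big).
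\end{equation}
This time take $h=h_02^{-4j/3}E^{-1/3}$. By \eqref{A}, \eqref{S} and Bernstein's inequality,
$$
\|A_j\|_{L^4_tL^4_x}\le C2^{j/4}\|\Delta_jS\|_{L^2_tL^2_{x,y}}\le C2^{j/4}E^{1/2}.
$$
For the other two terms we use \eqref{cK} with $m=q=4$, together with \eqref{four} and \eqref{init}:
\begin{align*}
\|B_j\|_{L^4_tL^4_x}&\le C2^jh^{3/8}\|uv\|_{L^4_tL^4_{x,y}}\le C2^jh^{3/8}E^{1/2},\\
\|I_j\|_{L^4_tL^4_x}&\le C+Ch^{-3/8}\|d^{-1/2}U\|_{L^4_tL^4_{x,y}}\le Ch^{-3/8}E^{1/4}.
\end{align*}
Both are at most $C2^{j/2}E^{3/8}$, which proves \eqref{high}.

\vskip .1in
We multiply the momentum equation by $|U|^2U$ and obtain, for $t\le t_2$,
\begin{equation}\label{L4id}
\frac14\frac d{dt}\|U\|_4^4+D\le-\int\nabla P\cdot U|U|^2+\sum_{j\ge0}\int|\nabla\Delta_jQ||U|^3+CE^{1/2}.
\end{equation}
Let $\delta^2=\int_{t_1}^{t_2}\|U_y\|_2^2\,dt$. The term with $P$ is handled as in \cite{CW}. After an integration by parts in $y$, \eqref{agmon}, \eqref{adm}, \eqref{four} and \eqref{P} bound it by
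\begin{align*}
&\|P_x\|_2\|u\|_{L^\infty_xL^2_y}\|U\|^2_{L^4_xL^\infty_y}+3\|P\|_{L^\infty_xL^2_y}\|U\|_{L^2_xL^\infty_y}D^{1/2}\\
&\qquad\le CE^{1/4}(1+D)^{3/4}\|U_y\|_2^{1/2}.
\end{align*}
Its integral over $(t_1,t_2)$ is at most $C\delta^{1/2}E$.

We split the sum in \eqref{L4id} at $2^j=RE^{1/2}$, where $R\ge1$. For the low frequencies, \eqref{Qj} and Hardy's inequality give
\begin{align*}
\int|\nabla\Delta_jQ||U|^3&\le\|d\,\nabla\Delta_jQ\|_\infty\|U/d\|_2\|U\|_4^2\\
&\le C\|\Delta_ja\|_\infty\|U_y\|_2E^{1/2}.
\end{align*}
By \eqref{low}, the integral over $(t_1,t_2)$ is at most $C2^j\delta E^{1/2}$. The sum over $2^j\le RE^{1/2}$ is thus at most $CR\delta E$. For the high frequencies, \eqref{Qj} and \eqref{four} give
\begin{align*}
\int|\nabla\Delta_jQ||U|^3&\le\|d^{3/2}\nabla\Delta_jQ\|_4\|d^{-1/2}U\|_4^3\\
&\le C2^{-3j/4}\|\Delta_ja\|_4D^{3/4}.
\end{align*}
By \eqref{high}, the time integral is at most $C(2^{-j/2}E^{5/4}+2^{-j/4}E^{9/8})$. The sum over $2^j>RE^{1/2}$ is thus at most $CR^{-1/4}E$. Altogether,
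$$
E(t_2)\le CE(t_1)+C\big(\delta^{1/2}+R\delta+R^{-1/4}\big)E(t_2)+CE(t_2)^{1/2}.
$$
We fix $R$ large and then $\delta_0$ small. Since $E\ge1$, we get $E(t_2)\le CE(t_1)$ whenever $\delta\le\delta_0$. By \eqref{energy}, $[0,T]$ is a union of at most $1+C\delta_0^{-2}$ intervals with this property. Hence $E(T)\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
All time norms are over $(0,t_*)$. By Proposition \ref{L4},
\begin{equation}\label{l2}
\sum_{j\ge0}s_j^2\le C.
\end{equation}
We apply Lemma \ref{rep} with $h=h_02^{-4j/3}$. Let $\eta=h_04^{-j}\le h$, and write $A_j=A_j'+A_j''$, where $A_j'$ is the part of the integral with $s<\eta$. As in \eqref{A},
\begin{gather*}
\|A_j'\|_{L^2_tL^2_x}\le C\eta^{1/4}s_j\le C2^{-j/2}s_j,\qquad\|A_j'\|_{L^4_tL^2_x}\le Cs_j,\\
\|A_j''\|_{L^\infty_tL^\infty_x}\le C2^{j/2}\Big(\int_\eta^\infty s^{-3/2}ds\Big)^{1/2}s_j\le C2^js_j.
\end{gather*}
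Put $a'=\sum_j\cR_{j,h}A_j'$. By almost orthogonality, Minkowski's inequality and \eqref{l2}, $a'$ is bounded in $L^2_tH^{1/2}_x\cap L^4_tL^2_x$. Let $Q'$ be the harmonic function obtained from $a'$ by \eqref{Q}. By Plancherel's theorem, the map $a'\mapsto Q'$ is bounded from $H^{-1/2}(\T)$ to $L^2(\Omega)$ and from $H^{1/2}(\T)$ to $H^1(\Omega)$. It is therefore bounded from $L^2(\T)$ to $H^{1/2}(\Omega)\subset L^4(\Omega)$. Moreover, \eqref{P} gives $\|P\|_4^4\le C\|P\|_2^2\|P\|_{H^1}^2\le C(1+D)$. Thus $g=P+Q'$ satisfies \eqref{good}.

The remainder $\pi=Q-Q'$ is obtained by \eqref{Q} from $\sum_j\cR_{j,h}(I_j+A_j''+B_j)$. By \eqref{four} and Proposition \ref{L4}, $u$ is bounded in $L^8_tL^\infty_xL^4_y$. Hence \eqref{cK} and H\"older's inequality in time give
\begin{align*}
\|B_j(t)\|_\infty&\le C2^jM\int_0^{h_t}s^{-5/8}\|u(t-s)\|_{L^\infty_xL^4_y}\,ds\\
&\le C2^jh^{1/4}M\le C2^{2j/3}M.
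\end{align*}
For $t>h$ we use $Z=v+\Lambda^{-1}v_y$, \eqref{cK} and \eqref{cKy} to get
$$
\|I_j(t)\|_\infty\le C\big(h^{-1/2}+2^{-j}h^{-1}\big)M\le C2^{2j/3}M.
$$
For $t\le h$ the same bound follows from \eqref{init}. Now \eqref{poisson} yields \eqref{rough}.
\end{proof}

\section{Proof of Theorem \ref{major}}\label{proof}

For a regular solution we write $X=(U,\vartheta)$ and
$$
M(t)=\max_{\overline\Omega\times[0,t]}|v|,\qquad N(t)=30+\sup_{[0,t]}\|X_x\|_2^2+\int_0^t\|X_{xy}\|_2^2\,d\tau.
$$
The theorem is a consequence of the following proposition, whose proof ends the section.

\begin{prop}\label{key}
For every regular solution and every $t\in[0,T]$,
\begin{gather}
\|X(t)\|_{H^1}\le C\big(N(t)+M(t)\big),\label{H1}\\
M(t)^2\le C\log N(t)\,\log\log N(t).\label{loglog}
\end{gather}
\end{prop}

We also need a bound for the stretching term. If $W=(w_1,w_2)$ is admissible, then
$$
\int(W\cdot\nabla U)\cdot W=\int w_1(U_x\cdot W+u_yw_2)-2\int vw_2\,\partial_yw_2,
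$$
and \eqref{adm} gives
\begin{equation}\label{stretch}
\Big|\int(W\cdot\nabla U)\cdot W\Big|\le C\big(\|\nabla U\|_2+\|v\|_\infty\big)\|W\|_2\|W_y\|_2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{major}]
Consider a regular solution. As in \cite{LT}, we estimate the horizontal derivatives first. They satisfy homogeneous boundary conditions, so the pressure drops out. Since $u_x=-v_y$,
$$
(U_x\cdot\nabla U)\cdot U_x=u_x(u_yv_x-v_yu_x).
$$
Applying \eqref{adm} to $U_x$, we obtain
$$
\frac12\frac d{dt}\|U_x\|_2^2+\|U_{xy}\|_2^2\le C\|U_y\|_2\|U_x\|_2\|U_{xy}\|_2+\|\theta_x\|_2\|U_x\|_2.
$$
From \eqref{vt}, after integrations by parts in $y$,
\begin{align*}
\frac12\frac d{dt}\|\vartheta_x\|_2^2+\kappa\|\vartheta_{xy}\|_2^2
&\le\int v_y\vartheta_x^2-\int v_x\vartheta_y\vartheta_x+\int\sigma_x\vartheta_x\\
&=-2\int v\vartheta_x\vartheta_{xy}+\int\vartheta(v_x\vartheta_x)_y+\int\sigma_x\vartheta_x.
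\end{align*}
Here $\|\vartheta\|_\infty\le C$ and $\|\sigma_x\|_2\le C(1+\|U_x\|_2)$. Adding the two inequalities gives
$$
\frac d{dt}\|X_x\|_2^2+c\|X_{xy}\|_2^2\le C\big(1+\|U_y\|_2^2+\|v\|_\infty^2\big)\big(1+\|X_x\|_2^2\big).
$$
By Gronwall's inequality, \eqref{energy} and \eqref{loglog}, the function $n=\log N$ satisfies
$$
n(t)\le C+C\int_0^tM^2\,d\tau\le C+C\int_0^tn\log n\,d\tau.
$$
Since $\int^\infty ds/(s\log s)=\infty$, Osgood's lemma gives $N(T)\le C$. Proposition \ref{key} then gives
\begin{equation}\label{first}
\sup_{0\le t\le T}\big(\|X\|_{H^1}+\|v\|_\infty\big)+\int_0^T\|X_{xy}\|_2^2\,dt\le C.
\end{equation}

\vskip .1in
The remaining estimates come from the linear system for $\Phi=(W,\rho)$,
\begin{equation}\label{lin}
\begin{aligned}
W_t+\tilde U\cdot\nabla W+W\cdot\nabla U+\nabla\tilde p&=\tilde\nu_1W_{xx}+W_{yy}+\rho e_2+F_1,\\
\rho_t+\tilde U\cdot\nabla\rho+W\cdot\nabla\theta&=\tilde\kappa_1\rho_{xx}+\kappa\rho_{yy}+F_2.
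\end{aligned}
\end{equation}
Here $W$ and $\tilde U$ are admissible, $\rho$ satisfies the homogeneous thermal conditions, and $\tilde\nu_1,\tilde\kappa_1\ge0$. By \eqref{agmon} and \eqref{adm},
\begin{align*}
\Big|\int\rho\,W\cdot\nabla\theta\Big|&=\Big|\int\theta_xw_1\rho-\int\theta(w_2\rho)_y\Big|\\
&\le C\big(\|\theta_x\|_2+\|\theta\|_\infty\big)\|\Phi\|_2\big(\|\Phi\|_2+\|\Phi_y\|_2\big).
\end{align*}
With \eqref{stretch} and \eqref{first}, this gives, for $F=(F_1,F_2)$,
\begin{equation}\label{linest}
\frac d{dt}\|\Phi\|_2^2+c\|\Phi_y\|_2^2\le C\|\Phi\|_2^2+2\int F\cdot\Phi.
\end{equation}

The function $\Phi=X_t$ solves \eqref{lin} with $\tilde U=U$ and $F=0$, and $\|X_t(0)\|_2\le C$. Hence $\|X_t\|_2\le C$ on $[0,T]$. The function $\Phi=X_{xx}$ solves \eqref{lin} with
$$
F=2v_y\Phi-2v_xX_{xy}+F_b,
$$
where $F_b$ collects the terms containing $\theta_b$ and satisfies $\|F_b\|_2\le C$. We integrate the first term by parts in $y$. For the second we use $\|v_x\|_{L^\infty_xL^2_y}\le C\|v_{xx}\|_2$ and \eqref{agmon}. This gives
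$$
\int F\cdot\Phi\le C\big(\|v\|_\infty+\|X_{xy}\|_2\big)\|\Phi\|_2\big(\|\Phi\|_2+\|\Phi_y\|_2\big)+C\|\Phi\|_2.
$$
By \eqref{first}, \eqref{linest} and Gronwall's inequality, $\|X_{xx}\|_2\le C$ on $[0,T]$. Therefore
$$
\|U\cdot\nabla X\|_2\le\|u\|_{L^2_xL^\infty_y}\|X_x\|_{L^\infty_xL^2_y}+\|v\|_\infty\|X_y\|_2\le C.
$$
The equations now show that $-\Delta U+\nabla p$ and $\Delta\vartheta$ are bounded in $L^2$. Elliptic regularity for the Stokes and Laplace operators yields
\begin{equation}\label{H2}
\sup_{0\le t\le T}\big(\|X\|_{H^2}+\|X_t\|_2+\|\nabla p\|_2\big)\le C.
\end{equation}

\vskip .1in
If $\nu_1=0$ or $\kappa_1=0$, we approximate by positive coefficients. By \eqref{H2} and the Arzel\`a--Ascoli theorem, a subsequence of the regular solutions converges in $C([0,T];H^s)$ for all $s<2$. The limit solves \eqref{bou}--\eqref{bc} and satisfies \eqref{H2} for almost every $t$.

Finally, let $(U,\theta)$ be the solution so obtained. Let $(\tilde U,\tilde\theta)$ be any solution in the class of the theorem with the same data and with horizontal coefficients $\tilde\nu_1,\tilde\kappa_1$. The difference $\Phi=(\tilde U-U,\tilde\theta-\theta)$ solves \eqref{lin} with
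$$
F=\big((\tilde\nu_1-\nu_1)U_{xx},\,(\tilde\kappa_1-\kappa_1)\theta_{xx}\big),\qquad\Phi(0)=0.
$$
Estimate \eqref{linest} applies, because its constants are controlled by $\|X\|_{H^2}$. It gives $\|\Phi(t)\|_2\le C(|\tilde\nu_1-\nu_1|+|\tilde\kappa_1-\kappa_1|)$, which proves both uniqueness and \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $t_*\in(0,T]$, and write $M=M(t_*)$, $N=N(t_*)$ and $\cN=N+M$. Suprema in time are over $[0,t_*]$.

\vskip .1in
\emph{Step 1. Polynomial bounds.} Since $\|U\|_\infty\le\|U_y\|_{L^\infty_xL^2_y}$, \eqref{agmon} and \eqref{energy} give $\int_0^{t_*}\|U\|_\infty^2dt\le CN$. Hence
$$
\int_0^{t_*}\|U\cdot\nabla X\|_2^2\,dt\le2\int_0^{t_*}\big(\|U\|_\infty^2\|X_x\|_2^2+M^2\|X_y\|_2^2\big)dt\le C\cN^2.
$$
Testing the momentum equation with $U_t$ and \eqref{vt} with $\vartheta_t$, we obtain
\begin{equation}\label{poly1}
\sup\|X_y\|_2^2+\int_0^{t_*}\|X_t\|_2^2\,dt\le C\cN^2.
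\end{equation}
This proves \eqref{H1}. We differentiate the momentum equation in time and use \eqref{stretch} with $W=U_t$:
$$
\frac d{dt}\|U_t\|_2^2+\|U_{ty}\|_2^2\le C\cN^2\|U_t\|_2^2+\|\vartheta_t\|_2^2.
$$
Integrating directly and using \eqref{poly1}, we get $\int_0^{t_*}\|U_{ty}\|_2^2dt\le C\cN^4$. Consequently
$$
\sup\|\Lambda^{1/2}U_y\|_2^2\le C+2\int_0^{t_*}\|U_{ty}\|_2\|U_{xy}\|_2\,dt\le C\cN^3.
$$
Thus $\|\Delta_jv\|_2\le C2^{-j}\cN^{1/2}$ and $\|\Delta_jv_y\|_2\le C2^{-j/2}\cN^{3/2}$. By Bernstein's inequality in $x$,
\begin{gather*}
\|\Delta_jv\|_\infty\le C2^{j/2}\|\Delta_jv\|_2^{1/2}\|\Delta_jv_y\|_2^{1/2}\le C2^{-j/4}\cN,\\
|\Delta_jv(x,y)-\Delta_jv(x,y')|\le C\cN^{3/2}|y-y'|^{1/2}.
\end{gather*}
We have $v=\sum_j\Delta_jv$, since $v$ has zero horizontal mean. The first bound gives H\"older continuity of order $\frac14$ in $x$. The geometric mean of the two bounds is summable in $j$ and gives the same order in $y$. Therefore
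\begin{equation}\label{holder}
\sup\|v\|_{C^{1/4}(\overline\Omega)}\le C\cN^2.
\end{equation}

Next let $s_j$ be as in \eqref{sj}. By Bernstein's inequality,
\begin{align*}
\|\Delta_j(U\otimes U_y)\|_2&\le C2^{-j/2}\|\partial_x(U\otimes U_y)\|_{L^2_yL^1_x}\\
&\le C2^{-j/2}\|U_y\|_2\|U_{xy}\|_2,
\end{align*}
and $\|\Delta_j\theta\|_2\le C2^{-j}\|\theta_x\|_2$. Hence $s_j\le C2^{-j/2}\cN^2$. We use this for $2^j>\cN^4$, and use \eqref{l2} with the Cauchy--Schwarz inequality for the other $j$. This gives
\begin{equation}\label{l1}
\sum_{j\ge0}s_j\le C\sqrt{\log\cN}.
\end{equation}

\vskip .1in
\emph{Step 2. The barrier.} We will prove that
\begin{equation}\label{goal}
M^2\le C\log\cN\,\log\log\cN.
\end{equation}
This implies \eqref{loglog}. Indeed, if $M\le N$ then $\cN\le2N$, and if $M>N$ then \eqref{goal} bounds $M$ by a constant.

We may assume that $M\ge2+2\|U_0\|_\infty$. Write $p=g+\pi$ as in Proposition \ref{split}. Then $|\theta|+|\pi_y|\le f(y)$, where
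$$
f(y)=C+C\sum_{j\ge0}2^je^{-c2^jd(y)}\big(2^{2j/3}M+2^js_j\big).
$$
This function is continuous on $(0,1)$ and symmetric about $y=\frac12$. By \eqref{l1},
\begin{align*}
\int_0^1\min\{d,M^{-1}\}f\,dy&\le C+C\sum_{j\ge0}\min\{2^{-j},M^{-1}\}\big(2^{2j/3}M+2^js_j\big)\\
&\le C\big(M^{2/3}+\sqrt{\log\cN}\big).
\end{align*}
If the last quantity exceeds $M/12$, then $M\le C\sqrt{\log\cN}$ and \eqref{goal} holds. Otherwise Lemma \ref{barrier} provides a barrier $\phi$, and we set
$$
w^{(1)}=v-\phi(y),\qquad w^{(2)}=-v-\phi(1-y).
$$
Both functions are negative on the walls and nonpositive at $t=0$. Let $\mathcal L=\partial_t+U\cdot\nabla-\nu_1\partial_x^2-\partial_y^2$. Where $w^{(1)}>0$ we have $M/2\le v\le M$, so that
$$
\mathcal Lw^{(1)}=-g_y-\pi_y+\theta-\big(v\phi'(y)-\phi''(y)\big)\le-g_y.
$$
Where $w^{(2)}>0$ we have $M/2\le-v\le M$, so that
$$
\mathcal Lw^{(2)}=g_y+\pi_y-\theta-\big((-v)\phi'(1-y)-\phi''(1-y)\big)\le g_y.
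$$
By \eqref{good} and Lemma \ref{moment},
\begin{equation}\label{rlogr}
\sup\big(\|w^{(1)}_+\|_r+\|w^{(2)}_+\|_r\big)\le C\sqrt{r\log r},\qquad r\ge3.
\end{equation}
The constant here is independent of $M$ and $N$.

\vskip .1in
\emph{Step 3. Interpolation.} At some point of $\overline\Omega\times[0,t_*]$ we have $|v|=M$. By \eqref{holder}, at that time $|v|\ge7M/8$ on a subset of $\Omega$ of measure at least $c\,\cN^{-16}$. On this set $w^{(1)}_++w^{(2)}_+\ge M/8$, because $\phi\le3M/4$. Hence \eqref{rlogr} gives
$$
\frac M8\big(c\,\cN^{-16}\big)^{1/r}\le C\sqrt{r\log r}.
$$
The choice $r=\log\cN\ge3$ proves \eqref{goal}, and with it the proposition.
\end{proof}

\appendix

\section{Littlewood--Paley blocks and the heat kernel}\label{LP}

The facts on Fourier multipliers in this appendix are standard. See \cite[Chapter 2]{BCD} for the arguments on the line, which pass to $\T$ by periodizing the kernels.

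Let $k_0=2\pi/L$. We fix a smooth dyadic partition of unity on the nonzero frequencies $k\in k_0\mathbb Z$, whose $j$-th member is supported in the block $2^{j-1}k_0\le|k|\le2^{j+1}k_0$, $j\ge0$. The associated multipliers in $x$ are denoted by $\Delta_j$. The operators
$$
\Delta_j,\quad\cH\Delta_j,\quad2^{-j}\partial_x\Delta_j,\quad2^j\partial_x^{-1}\Delta_j,\quad2^j\Lambda^{-1}\Delta_j
$$
are convolutions with kernels bounded in $L^1(\T)$ uniformly in $j$. If the spectrum of $f$ lies in the $j$-th block, then Bernstein's inequality
$$
\|f\|_{L^q(\T)}\le C2^{j(\frac1m-\frac1q)}\|f\|_{L^m(\T)},\qquad1\le m\le q\le\infty,
$$
holds, and for $y\ge0$,
\begin{equation}\label{poisson}
\|\nabla_{x,y}\,e^{-y\Lambda}f\|_{L^q(\T)}\le C2^je^{-c2^jy}\|f\|_{L^q(\T)}.
\end{equation}

\vskip .1in
By the method of images, the operator $\cK(s)$ of Section \ref{pressure} is
$$
\cK(s)f=e^{\nu_1s\partial_x^2}\int_0^1K(s,y)f(\cdot,y)\,dy,\qquad K(s,y)=\sum_{n\in\mathbb Z}K_0(s,y+2n),
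$$
where $K_0(s,y)=(4\pi)^{-1/2}s^{-3/2}y\,e^{-y^2/4s}$. It commutes with multipliers in $x$. The Dirichlet heat kernel of $(0,1)$ lies between zero and that of $(0,\infty)$. Hence
\begin{equation}\label{K}
0\le K(s,y)\le K_0(s,y),\qquad0<y<1.
\end{equation}
The factor $e^{\nu_1s\partial_x^2}$ is a contraction on every $L^m(\T)$. Since $d\le y$, H\"older's inequality in $y$ gives, for $0\le\gamma\le1$ and $1\le m,q\le\infty$,
\begin{equation}\label{cK}
\|\cK(s)f\|_{L^m(\T)}\le Cs^{\frac{\gamma-1}2-\frac1{2q}}\|d^{-\gamma}f\|_{L^m_xL^q_y}.
\end{equation}
Finally, $\|\partial_yK(s,\cdot)\|_{L^1(0,1)}\le\|\partial_yK_0(s,\cdot)\|_{L^1(\mathbb R)}\le C/s$. If $f$ vanishes on the walls, an integration by parts therefore gives
\begin{equation}\label{cKy}
\|\cK(s)f_y\|_\infty\le Cs^{-1}\|f\|_\infty.
\end{equation}

\section{Proof of Lemma \ref{sl}}\label{slice}

On a unit square, Trudinger's inequality \cite{Tr} gives $\|g\|_m\le C\sqrt m\,\|g\|_{H^1}$ for all $2\le m<\infty$. For $m\ge4$ we sum the $m$-th powers over a tiling of the plane, which gives
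$$
\|g\|_{L^m(\mathbb R^2)}\le C\sqrt m\,\big(\|g\|_{L^4(\mathbb R^2)}+\|\nabla g\|_{L^2(\mathbb R^2)}\big).
$$
We optimize over dilations and apply the result to an extension of $g$ from $(0,L)\times(0,1)$ that is bounded in both $L^4$ and $H^1$. On $\Omega$ this yields
$$
\|g\|_m\le C\sqrt m\,\|g\|_4^{\frac4m}\|g\|_{H^1}^{1-\frac4m},\qquad m\ge4.
$$
By the fundamental theorem of calculus in $x$ and the case $m=2q-2$,
\begin{align*}
\sup_x\int_0^1|g|^q\,dy&\le\int|g|^{q-1}\big(L^{-1}|g|+q|g_x|\big)\le Cq\,\|g\|_{2q-2}^{q-1}\|g\|_{H^1}\\
&\le Cq\,(C\sqrt q)^{q-1}\|g\|_4^2\|g\|_{H^1}^{q-2}.
\end{align*}
Taking the $q$-th root proves the lemma. \qed

\end{document}
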